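\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\setdef}{\ ; \ }

\title[A short solution of the Cauchy-Dirichlet problem]{A short solution of the pluripotential Cauchy-Dirichlet problem \\ for complex Monge-Amp\`ere flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guedj, Lu and Zeriahi proved that degenerate complex Monge-Amp\`ere flows in a strictly pseudoconvex domain are solved by the envelope of subsolutions, that this envelope is semi-concave in time and continuous in space, and that no other solution has this regularity. We give a short proof of their theorem from elliptic pluripotential theory.

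Existence and regularity come from an implicit time discretization which commutes with dilations of time. Uniqueness comes from the monotonicity of an energy, and holds without any semi-concavity assumption.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

Written in local potentials, the K\"ahler-Ricci flow is a parabolic complex Monge-Amp\`ere equation. On the singular varieties of the Minimal Model Program \cite{ST17} the density in this equation may be unbounded, so the viscosity theory of \cite{EGZ15} does not apply. For this reason Guedj, Lu and Zeriahi \cite{GLZ21} built a parabolic counterpart of the theory of Bedford-Taylor \cite{BT76,BT82} and Ko{\l}odziej \cite{Kol98}. This article gives a short proof of their main result.

\smallskip

The equation is
\begin{equation}\tag{CMAF}\label{eq: CMAF}
dt\wedge (dd^c u)^n=e^{\partial_t u+F(t,z,u)}g(z)\,dt\wedge dV
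\end{equation}
in $\Omega_T:=\,]0,T[\times\Omega$, where $\Omega\Subset\C^n$ is strictly pseudoconvex and $g\in L^p(\Omega)$, $p>1$. The assumptions on the data are listed at the end of this introduction. The definitions that follow are those of \cite{GLZ21}.

A function $u$ on $\Omega_T$ is a {\it parabolic potential} if each slice $u_t:=u(t,\cdot)$ is plurisubharmonic (psh) and $u$ is locally Lipschitz in $t\in\,]0,T[$, uniformly in $z\in\Omega$. When $u$ is bounded, the measures $\MA(u_t):=(dd^cu_t)^n$ depend weakly continuously on $t$, and the left-hand side of \eqref{eq: CMAF} is their integral against $dt$. A bounded parabolic potential is a {\it solution}, {\it subsolution} or {\it supersolution} if \eqref{eq: CMAF} holds between measures with $=$, $\geq$ or $\leq$ respectively.

The boundary data is a function $h$ on
$$
\partial_0\Omega_T:=([0,T[\times\partial\Omega)\cup(\{0\}\times\Omega).
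$$
We say that $u$ {\it has boundary values $h$} if
\begin{gather}
\lim_{(t,z)\to(\tau,\zeta)}u(t,z)=h(\tau,\zeta)\quad\text{for all }(\tau,\zeta)\in[0,T[\times\partial\Omega, \label{eq: Dirichlet}\\
\lim_{t\to0}u_t=h_0:=h(0,\cdot)\quad\text{in }L^1(\Omega). \label{eq: Cauchy}
\end{gather}
A star denotes the upper limit from inside the domain. Let $\mathcal S_{h,g,F}$ be the set of subsolutions $u$ with $u^*\leq h$ on $\partial_0\Omega_T$, and let $U_{h,g,F}$ be its pointwise supremum.

\begin{thmA}
Suppose that for each $0<S<T$ there is a constant $C(S)$ with
\begin{equation}\tag{\dag}\label{eq: dag}
t|\partial_t h|\leq C(S)\quad\text{and}\quad t^2\partial_t^2h\leq C(S)
\end{equation}
on $]0,S]\times\partial\Omega$. Then $U:=U_{h,g,F}$ is a solution to \eqref{eq: CMAF} with boundary values $h$. Moreover:
\begin{enumerate}
\item $U$ satisfies \eqref{eq: dag} on $]0,S]\times\bar\Omega$, with other constants, so it is locally uniformly Lipschitz and semi-concave in $t\in\,]0,T[$;
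\item $U$ is continuous on $]0,T[\times\bar\Omega$, and $U_t\to h_0$ pointwise as $t\to0$;
\item if $h_0$ is continuous, then $U$ is continuous on $[0,T[\times\bar\Omega$.
\end{enumerate}
\end{thmA}

The comparison principle does not require \eqref{eq: dag}:

\begin{thmB}
Let $\Psi$ be a supersolution to \eqref{eq: CMAF} with boundary values $h$. Let $\Phi$ be a subsolution with boundary values $h_\Phi\leq h$ or, more generally, with $\Phi^*\leq h$ on $\partial_0\Omega_T$. Then $\Phi\leq\Psi$ in $\Omega_T$.

In particular there is at most one solution with given boundary values.
\end{thmB}

These two statements contain \cite[Theorems A, C and D]{GLZ21}. The second is stronger than \cite[Theorem D]{GLZ21}, where $\Psi$ has to be semi-concave in time and $h_\Phi$ has to satisfy \eqref{eq: dag}.

\smallskip

The original proof studies the envelope directly. Auxiliary envelopes show that it is a subsolution. For regular data in a ball, an interior $\Cc^{1,1}$ estimate and a bump construction show that it is a solution. The general case follows by balayage and by successive approximations of $h$, $F$ and $g$. For uniqueness the subsolution is regularized in time. Kang \cite{Kan25a,Kan25b} has extended this theory to more general measures. Sun \cite{Sun26} treats complex Hessian flows, with $F$ independent of $u$; he keeps the envelope and the balayage, and solves the problem in balls through a priori estimates for smooth flows. The comparison principles of \cite{Kan25b,Sun26} also assume semi-concavity.

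Our proof uses no estimate on space derivatives, no parabolic balayage, no approximation of the data and no regularization in time. In particular the $\Cc^{1,1}$ estimate in the ball \cite[Theorem B]{GLZ21}, an intermediate step there, is neither used nor reproved. There are two ideas.

For existence we replace $\partial_tu$ by Jackson's $q$-derivative
$$
\frac{u_t-u_{qt}}{(1-q)t},\qquad 0<q<1.
$$
The resulting equation is solved by an increasing sequence of solutions to elliptic Dirichlet problems. Time remains a continuous variable, and the quotient transforms under dilations of time exactly as $\partial_t$ does. A single induction (Lemma \ref{lem: discrete comparison}) therefore gives both bounds in \eqref{eq: dag}, uniformly in $q$, and we can let $q\to1$.

For uniqueness we show that the Monge-Amp\`ere energy of the largest psh function below $\min(\Psi_t-\Phi_t,0)$ cannot increase with $t$ (Lemma \ref{lem: energy}). The envelope $U_{h,g,F}$ enters only in the last lines, where Theorem B identifies it with the solution we have built.

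\smallskip

No result of parabolic pluripotential theory is quoted, but several devices are taken from \cite{GLZ21}: the rescaling $s^{-1}u(st,z)$, the barrier \eqref{eq: beta}, the integral bound near $t=0$, the use of semi-concavity to make time derivatives converge, and the shift in time in the proof of Theorem B, which goes back to \cite{DL17}. Implicit time discretization is the method of Rothe \cite{Rot30} and Crandall-Liggett \cite{CL71}; for the K\"ahler-Ricci flow it is the Ricci iteration of \cite{Rub08}. The idea of differentiating the energy of a psh envelope is due to Berman and Boucksom \cite{BB10} (see \cite{ACC12} for domains), and envelopes of differences of potentials are a known elliptic tool (see e.g. \cite{DDL21}).

\bigskip

\centerline{{\it Notation and assumptions}}

\subsubsection*{The domain}
$\Omega\Subset\C^n$ is a smoothly bounded strictly pseudoconvex domain, $dV$ is Lebesgue measure, and $0<T\leq+\infty$.

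\subsubsection*{The function $F$}
$F(t,z,r)$ is continuous on $[0,T[\times\Omega\times\R$ and non-decreasing in $r$. For every compact interval $J\subset\R$ it is bounded on $[0,T[\times\Omega\times J$. For every such $J$ and every $S<T$ there is $\kappa>0$ such that, for all $z\in\Omega$, the function $F(\cdot,z,\cdot)$ is $\kappa$-Lipschitz on $[0,S]\times J$ and $F(t,z,r)+\kappa(t^2+r^2)$ is convex there.

\subsubsection*{The density $g$}
$g\in L^p(\Omega)$ with $p>1$, and $g>0$ almost everywhere.

\subsubsection*{Boundary data $h$}
$h$ is bounded, and continuous on $[0,T[\times\partial\Omega$. The function $h_0$ is psh in $\Omega$ and tends to $h(0,\zeta)$ at each $\zeta\in\partial\Omega$. We write $h_t:=h(t,\cdot)$. Condition \eqref{eq: dag} is meant in the sense of distributions in $t$, the space variable being fixed.

\subsubsection*{The constants}
We set $M:=\sup|h|$ and $M_F:=\sup F(\cdot,\cdot,M)$. We let $\rho\in\PSH(\Omega)\cap\Cc(\bar\Omega)$ be the solution of $\MA(\rho)=g\,dV$ which vanishes on $\partial\Omega$ (see (E5) below). It is negative in $\Omega$.

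\section{Parabolic potentials and elliptic equations}

This section gathers two elementary remarks on the time variable and the elliptic results on which the proof depends.

\subsection{Slices and time derivatives}

Let $u$ be a bounded parabolic potential. The set where $\partial_tu$ fails to exist is Borel, because it is enough to consider rational increments. It meets each line $\{z=\text{const}\}$ in a null set. By Fubini's theorem, for a.e. $t$ the derivative $\partial_tu(t,\cdot)$ exists a.e. in $\Omega$.

\begin{lem}\label{lem: slices}
Let $u$ be a bounded parabolic potential.
\begin{enumerate}
\item $u$ is a subsolution if and only if, for a.e. $t$,
$$
\MA(u_t)\geq e^{\partial_tu(t,\cdot)+F(t,\cdot,u_t)}g\,dV\quad\text{in }\Omega.
$$
The same holds for supersolutions, with the inequality reversed.
\item If $u$ has boundary values $h$, then $u^*\leq h$ on $\partial_0\Omega_T$.
\end{enumerate}
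\end{lem}

\begin{proof}
(1) One implication follows by integrating in $t$. For the other, test against products $\alpha(t)\chi(z)$, where $\chi$ runs over a countable dense family of non-negative test functions in $\Omega$.

(2) Only the points $(0,z_0)$ with $z_0\in\Omega$ need an argument. The value $u_t(z)$ is at most the mean of $u_t$ on $B(z,r)$. By \eqref{eq: Cauchy}, this mean tends to the mean of $h_0$ on $B(z_0,r)$ as $(t,z)\to(0,z_0)$. The latter decreases to $h_0(z_0)$ as $r\to0$.
\end{proof}

A continuous function $\gamma$ on $]0,S]$ satisfies \eqref{eq: dag} with constant $C$ exactly when $\gamma(e^x)$ is $C$-Lipschitz in $x$ and $\gamma(t)+C\log t$ is concave. After doubling $C$, this gives
\begin{align}
|\gamma(st)-\gamma(t)|&\leq C|s-1|, && \tfrac12\leq s\leq2, \label{eq: Lip}\\
\tfrac12\gamma((1+\sigma)t)+\tfrac12\gamma((1-\sigma)t)&\leq\gamma(t)+C\sigma^2, && 0\leq\sigma\leq\tfrac12, \label{eq: SC}
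\end{align}
whenever all the arguments lie in $]0,S]$. Conversely, these two inequalities imply \eqref{eq: dag} with constant $2C$: divide by $|s-1|$ and $\sigma^2$, and take limits in the sense of distributions.

\subsection{Elliptic tools}

Uniformly bounded families of psh functions are relatively compact in $L^1(\Omega)$, and an inequality between psh functions which holds a.e. holds everywhere. We use these facts freely, as well as the inequality $\MA(u+v)\geq\MA(u)+\MA(v)$. In the following classical statements $u$ and $v$ are bounded psh functions in $\Omega$.

\begin{itemize}
\item[(E1)] {\it Chern-Levine-Nirenberg inequality} \cite[Theorem 3.9]{GZ17}. For compact $K\subset\Omega$ one has $\int_K\MA(u)\leq C_K\|u\|_\infty^n$.

\item[(E2)] {\it Comparison principle} \cite{BT82}. If $(v-u)^*\leq0$ on $\partial\Omega$, then $\int_{\{u<v\}}\MA(v)\leq\int_{\{u<v\}}\MA(u)$. If in addition $\MA(u)\leq\MA(v)$, then $v\leq u$.

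\item[(E3)] {\it Balayage} \cite[Proposition 9.1]{BT82}. For every open ball $B\Subset\Omega$ there is a bounded psh function $\hat u\geq u$ with $\hat u=u$ outside $B$ and $\MA(\hat u)=0$ in $B$.

\item[(E4)] {\it Maximum principle} \cite[Corollary 3.28]{GZ17}. On the set $\{u\geq v\}$ one has $\MA(\max(u,v))\geq\MA(u)$. Thus if $u\leq v$ in $\Omega$, then $\MA(u)\leq\MA(v)$ on $\{u=v\}$.

\item[(E5)] {\it Ko{\l}odziej's theorem} \cite{Kol96,Kol98}. Given $0\leq f\in L^p(\Omega)$ and $\phi\in\Cc(\partial\Omega)$, there is $w\in\PSH(\Omega)\cap\Cc(\bar\Omega)$ with $\MA(w)=f\,dV$ and $w=\phi$ on $\partial\Omega$. If $\phi=0$, then $\|w\|_\infty\leq C(p,\Omega)\|f\|_{L^p}^{1/n}$.

\item[(E6)] {\it Mixed inequalities} \cite{Kol03,Din09}. If $\MA(u)\geq e^{f_1}g\,dV$ and $\MA(v)\geq e^{f_2}g\,dV$ with $f_1,f_2$ bounded, then for $0\leq k\leq n$,
$$
(dd^cu)^k\wedge(dd^cv)^{n-k}\geq e^{(kf_1+(n-k)f_2)/n}g\,dV.
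$$

\item[(E7)] {\it Energy estimate} \cite{Ceg98,Per99}. Let $\mathcal E_0$ be the set of bounded psh functions which tend to $0$ at $\partial\Omega$ and have finite Monge-Amp\`ere mass. Set $I(u):=\int_\Omega(-u)\MA(u)$. For $u,v\in\mathcal E_0$,
$$
\int_\Omega(-v)\MA(u)\leq I(v)^{1/(n+1)}I(u)^{n/(n+1)}.
$$
\end{itemize}

In the situation of (E6), the binomial formula and the convexity of the exponential give, for $0\leq\lambda\leq1$,
\begin{equation}\label{eq: log concave}
\MA(\lambda u+(1-\lambda)v)\geq e^{\lambda f_1+(1-\lambda)f_2}g\,dV.
\end{equation}
In (E7) the right-hand side is at most $(I(v)+nI(u))/(n+1)$, whence
\begin{equation}\label{eq: energy convex}
I(u)-I(v)\leq(n+1)\int_\Omega(v-u)\MA(u),\qquad u,v\in\mathcal E_0.
\end{equation}

The next two lemmas are well known consequences of (E2) and (E5). The fixed point argument is Cegrell's \cite{Ceg84}.

\begin{lem}\label{lem: stability}
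Let $v_k\in\PSH(\Omega)\cap\Cc(\bar\Omega)$ have the same boundary values and satisfy $\MA(v_k)=e^{f_k}g\,dV$. If the $f_k$ are uniformly bounded and converge a.e. to $f$, then $v_k$ converges uniformly on $\bar\Omega$ to a solution of $\MA(v)=e^fg\,dV$.
\end{lem}

\begin{proof}
Let $v$ be the solution given by (E5) with these boundary values. Let $\theta_k$ be the solution with density $|e^{f_k}-e^f|g$ and boundary values $0$. By (E2), $v+\theta_k\leq v_k$ and $v_k+\theta_k\leq v$. By (E5) and dominated convergence, $\|\theta_k\|_\infty\to0$.
\end{proof}

\begin{lem}\label{lem: elliptic}
Let $G(z,r)$ be Borel in $z\in\Omega$, continuous and strictly increasing in $r\in\R$, and bounded when $r$ is bounded. For $\phi\in\Cc(\partial\Omega)$ there is $v\in\PSH(\Omega)\cap\Cc(\bar\Omega)$ such that
$$
\MA(v)=e^{G(\cdot,v)}g\,dV,\qquad v=\phi\ \text{ on }\partial\Omega.
$$
If $w$ is bounded and psh, $\MA(w)\geq e^{G(\cdot,w)}g\,dV$ and $w^*\leq\phi$ on $\partial\Omega$, then $w\leq v$.
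\end{lem}

\begin{proof}
For bounded psh $\psi$, let $\Lambda\psi$ be the solution given by (E5) with density $e^{G(\cdot,\psi)}g$ and boundary values $\phi$. Put $m:=\max\phi$. The set $\{\psi\in\PSH(\Omega)\setdef\Lambda m\leq\psi\leq m\}$ is convex and compact in $L^1(\Omega)$. The map $\Lambda$ preserves it by (E2), and is continuous on it by Lemma \ref{lem: stability} applied to a.e. convergent subsequences. Schauder's theorem gives a fixed point $v$.

For the last statement, (E2) yields
$$
\int_{\{v<w\}}e^{G(\cdot,w)}g\,dV\leq\int_{\{v<w\}}e^{G(\cdot,v)}g\,dV.
$$
Since $G$ is strictly increasing and $g>0$ a.e., the set $\{v<w\}$ is negligible, hence empty.
\end{proof}

\section{Time regularity of the discretized flow}\label{sec: scheme}

In this section we fix $0<S<T$ and $0<q<1$, assume \eqref{eq: dag}, and let $t$ range over $]0,S]$. The letter $C$ denotes constants which depend only on $n$, $S$, $M$, $C(S)$, $\|\rho\|_\infty$ and the bounds on $F$. They never depend on $q$ or on the index $j$ below.

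\subsection{A sub-barrier}

With $A:=\max(M_F,n\log S)$, set
\begin{equation}\label{eq: beta}
\beta(t,z):=t\rho(z)+nt\log t-(n+A)t.
\end{equation}
Then $\partial_t\beta=\rho+n\log t-A\leq0$. So $\beta$ is non-positive and convex in $t$, $\beta_t\to0$ uniformly as $t\to0$, and
\begin{equation}\label{eq: beta sub}
\MA(\beta_t)=t^ng\,dV\geq e^{\partial_t\beta+M_F}g\,dV.
\end{equation}
To stay below the lateral data we also need
$$
\omega(t):=\sup\{h(0,\zeta)-h(\theta t,\zeta)\setdef0<\theta\leq1,\ \zeta\in\partial\Omega\}.
$$
This function is non-negative and non-decreasing, and tends to $0$ with $t$. Define
$$
\underline u_t:=h_0+\beta_t-\omega(t).
$$
Then $\underline u$ is bounded, $\underline u_t\leq h_0$, $\underline u_t^*\leq h_t$ on $\partial\Omega$, and $\underline u_t\to h_0$ uniformly as $t\to0$.

\begin{lem}\label{lem: barrier}
The functions $\underline u(\cdot,z)$, $z\in\Omega$, satisfy \eqref{eq: Lip} and \eqref{eq: SC}, and
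$$
\MA(\underline u_t)\geq\exp\Big(\frac{\underline u_t-\underline u_{qt}}{(1-q)t}+F(t,\cdot,\underline u_t)\Big)g\,dV.
$$
\end{lem}

\begin{proof}
The function $\beta$ satisfies \eqref{eq: dag} by inspection. The functions $t\mapsto h(\theta t,\zeta)-h(0,\zeta)$ satisfy \eqref{eq: Lip} and \eqref{eq: SC} with a common constant, hence so does their infimum $-\omega$.

Since $\beta$ is convex in $t$ and $\omega$ is non-decreasing, the difference quotient is at most $\partial_t\beta(t,\cdot)$. Since $\underline u\leq M$, we have $F(t,\cdot,\underline u_t)\leq M_F$. The inequality now follows from \eqref{eq: beta sub}.
\end{proof}

\subsection{The implicit scheme}

For a sequence $v=(v^j)_{j\geq0}$ of functions of $(t,z)$ we write
$$
D_jv(t):=\frac{v^{j+1}_t-v^j_{qt}}{(1-q)t}.
$$
Set $u^0:=\underline u$. Given $u^j$, Lemma \ref{lem: elliptic} provides for each $t$ a unique function $u^{j+1}_t\in\PSH(\Omega)\cap\Cc(\bar\Omega)$ such that
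\begin{equation}\label{eq: scheme}
\MA(u^{j+1}_t)=e^{D_ju(t)+F(t,\cdot,u^{j+1}_t)}g\,dV,\qquad u^{j+1}_t=h_t\ \text{ on }\partial\Omega.
\end{equation}
We shall apply the following lemma three times.

\begin{lem}\label{lem: discrete comparison}
Let $a,b\geq0$ and $0<S'\leq S$. Let $v^j_t$, for $j\geq0$ and $0<t\leq S'$, be bounded psh functions such that $v^0_t\leq u^0_t+b$ in $\Omega$, $(v^{j+1}_t)^*\leq h_t+b$ on $\partial\Omega$, and
$$
\MA(v^{j+1}_t)\geq e^{D_jv(t)+F(t,\cdot,v^{j+1}_t)-a}g\,dV.
$$
Then $v^j_t\leq u^j_t+b+at$ for all $j\geq0$ and $0<t\leq S'$.
\end{lem}

\begin{proof}
The claim holds for $j=0$. Assume it for $j$, and put $w:=v^{j+1}_t-b-at$. From $v^j_{qt}\leq u^j_{qt}+b+aqt$ we get
$$
\frac{w-u^j_{qt}}{(1-q)t}\leq D_jv(t)-a.
$$
Also $F(t,\cdot,w)\leq F(t,\cdot,v^{j+1}_t)$, and $w^*\leq h_t$ on $\partial\Omega$. Thus $w$ is a subsolution to the elliptic problem which defines $u^{j+1}_t$, and $w\leq u^{j+1}_t$ by Lemma \ref{lem: elliptic}.
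\end{proof}

By Lemma \ref{lem: barrier}, the shifted sequence $v=(u^0,u^0,u^1,u^2,\dots)$ satisfies these hypotheses with $a=b=0$. Together with the maximum principle this shows that
\begin{equation}\label{eq: monotone}
\underline u=u^0\leq u^1\leq u^2\leq\dots\leq M.
\end{equation}
In particular the $u^j$ are uniformly bounded.

\subsection{Lipschitz control and semi-concavity in time}

\begin{pro}\label{pro: time regularity}
The functions $u^j(\cdot,z)$ satisfy \eqref{eq: Lip} and \eqref{eq: SC} with a constant independent of $j$, $q$ and $z\in\Omega$.
\end{pro}

\begin{proof}
{\it Step 1: the Lipschitz bound.} Fix $s\in[1/2,2]$. For $t\leq\min(S,S/s)$ set $(R_su)^j_t:=s^{-1}u^j_{st}$. Then $D_j(R_su)(t)=D_ju(st)$, so \eqref{eq: scheme} becomes
\begin{equation}\label{eq: rescaled}
\MA\big((R_su)^{j+1}_t\big)=\exp\big(D_j(R_su)(t)+F(st,\cdot,u^{j+1}_{st})-n\log s\big)g\,dV.
\end{equation}
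By \eqref{eq: monotone} we have $|(R_su)^j_t-u^j_{st}|\leq C|s-1|$. Since $F$ is Lipschitz, and $h$ and $\underline u$ satisfy \eqref{eq: Lip}, Lemma \ref{lem: discrete comparison} applies to $v=R_su$ with $a=b=C|s-1|$. Hence $u^j_{st}\leq u^j_t+C|s-1|$. Replacing $(s,t)$ by $(1/s,st)$ gives the other half of \eqref{eq: Lip}.

\smallskip

\noindent{\it Step 2: semi-concavity.} Fix $\sigma\in[0,1/2]$ and put $s_\pm:=1\pm\sigma$. For $t\leq S/s_+$ set
$$
v^j_t:=\frac{u^j_{s_+t}+u^j_{s_-t}}2=\frac{s_+}2(R_{s_+}u)^j_t+\frac{s_-}2(R_{s_-}u)^j_t.
$$
The last expression is a convex combination. Write $F_\pm:=F(s_\pm t,\cdot,u^{j+1}_{s_\pm t})$. By \eqref{eq: log concave} and \eqref{eq: rescaled}, $\MA(v^{j+1}_t)\geq e^{D_jv(t)+Q}g\,dV$, where
$$
Q:=\frac{F_++F_-}2+\frac\sigma2(F_+-F_-)-\frac n2(s_+\log s_++s_-\log s_-).
$$
The two points $(s_\pm t,u^{j+1}_{s_\pm t}(z))$ have midpoint $(t,v^{j+1}_t(z))$, and by Step 1 their distance is at most $C\sigma$. As $F$ is semi-convex and Lipschitz,
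$$
\frac{F_++F_-}2\geq F(t,\cdot,v^{j+1}_t)-C\sigma^2,\qquad|F_+-F_-|\leq C\sigma.
$$
From $\log s\leq s-1$ we get $s_+\log s_++s_-\log s_-\leq2\sigma^2$. Therefore $Q\geq F(t,\cdot,v^{j+1}_t)-C\sigma^2$. Since $h$ and $\underline u$ satisfy \eqref{eq: SC}, Lemma \ref{lem: discrete comparison} applies with $a=b=C\sigma^2$. It gives $v^j_t\leq u^j_t+C\sigma^2$, which is \eqref{eq: SC}.
\end{proof}

\subsection{Behaviour at the initial time}

\begin{lem}\label{lem: mean values}
For every test function $\chi\geq0$ in $\Omega$ there is a constant $C_\chi$, independent of $j$, $q$ and $t$, such that
\begin{equation}\label{eq: mean values}
\int_\Omega\chi\,(u^j_t-h_0)\,g\,dV\leq C_\chi t.
\end{equation}
\end{lem}

\begin{proof}
The inequality $x\leq e^x$, together with \eqref{eq: scheme}, \eqref{eq: monotone} and (E1), gives
$$
\int_\Omega\chi\,D_ju(t)\,g\,dV\leq C\int_\Omega\chi\,\MA(u^{j+1}_t)\leq C_\chi.
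$$
Now \eqref{eq: mean values} holds for $j=0$ because $\underline u_t\leq h_0$. If it holds for $j$, then the integral for $j+1$ is at most $C_\chi qt+C_\chi(1-q)t=C_\chi t$.
\end{proof}

\section{Pluripotential solutions}

We first pass to the limit in the scheme. We then prove Theorem B, which does not depend on this construction, and finally deduce Theorem A.

\subsection{Existence}

\begin{pro}\label{pro: existence}
Assume \eqref{eq: dag} and fix $0<S<T$. There is a solution $U^S$ to \eqref{eq: CMAF} in $\Omega_S$ with boundary values $h$. It is continuous and satisfies \eqref{eq: dag} on $]0,S[\times\bar\Omega$, and $\underline u\leq U^S\leq M$.
\end{pro}

\begin{proof}
{\it Step 1: $j\to+\infty$.} By \eqref{eq: monotone}, $u^j$ increases to a function $u^{(q)}$. For fixed $q$ and $t$, the exponents in \eqref{eq: scheme} are uniformly bounded and converge pointwise. By Lemma \ref{lem: stability}, $u^{(q)}_t$ belongs to $\PSH(\Omega)\cap\Cc(\bar\Omega)$, equals $h_t$ on $\partial\Omega$, and satisfies
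\begin{equation}\label{eq: q flow}
\MA(u^{(q)}_t)=\exp\Big(\frac{u^{(q)}_t-u^{(q)}_{qt}}{(1-q)t}+F(t,\cdot,u^{(q)}_t)\Big)g\,dV.
\end{equation}
The function $u^{(q)}$ lies between $\underline u$ and $M$, and inherits \eqref{eq: Lip}, \eqref{eq: SC} and \eqref{eq: mean values}.

\smallskip

\noindent{\it Step 2: $q\to1$.} By compactness and a diagonal argument, there are $q_k\in[1/2,1[$ tending to $1$ and a Borel null set $Z\subset\Omega$ such that $w^k:=u^{(q_k)}$ converges at $(t,z)$ for all rational $t\in\,]0,S[$ and all $z\in\Omega\setminus Z$. By \eqref{eq: Lip}, for such $z$ the functions $w^k(\cdot,z)$ converge on all of $]0,S[$ to a locally Lipschitz function $w(\cdot,z)$.

Fix $z\in\Omega\setminus Z$ and a time $t$ at which $w(\cdot,z)$ is differentiable. The functions $\gamma_k:=w^k(\cdot,z)+C\log$ are concave. So for small $\delta>0$, and $k$ so large that $(1-q_k)t<\delta$,
$$
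\frac{\gamma_k(t+\delta)-\gamma_k(t)}\delta\leq\frac{\gamma_k(t)-\gamma_k(q_kt)}{(1-q_k)t}\leq\frac{\gamma_k(t)-\gamma_k(t-\delta)}\delta.
$$
Letting $k\to+\infty$ and then $\delta\to0$, we find
$$
\frac{w^k(t,z)-w^k(q_kt,z)}{(1-q_k)t}\longrightarrow\partial_tw(t,z).
$$
By Fubini's theorem, for a.e. $t$ this holds for a.e. $z$. By \eqref{eq: Lip} the quotients are bounded by $C/t$ in absolute value. For such $t$, Lemma \ref{lem: stability} applied to \eqref{eq: q flow} shows that $w^k_t$ converges uniformly on $\bar\Omega$ to a function whose Monge-Amp\`ere measure is $e^{\partial_tw(t,\cdot)+F(t,\cdot,w_t)}g\,dV$.

These times are dense. By \eqref{eq: Lip} again, $w^k$ therefore converges locally uniformly on $]0,S[\times\bar\Omega$ to a continuous function $U^S$, which equals $w$ for $z\in\Omega\setminus Z$. It is a parabolic potential, lies between $\underline u$ and $M$, and satisfies \eqref{eq: Lip}, \eqref{eq: SC} and \eqref{eq: mean values}. By Lemma \ref{lem: slices} it is a solution.

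\smallskip

\noindent{\it Step 3: boundary values.} Condition \eqref{eq: Dirichlet} holds for $\tau>0$, since $U^S$ is continuous and equals $h$ on $]0,S[\times\partial\Omega$. Let $H$ be the harmonic function with boundary values $h(0,\cdot)|_{\partial\Omega}$. Then
$$
\underline u_t\leq U^S_t\leq H+\sup_{\partial\Omega}|h_t-h(0,\cdot)|,
$$
which gives \eqref{eq: Dirichlet} for $\tau=0$.

The negative part of $U^S_t-h_0$ tends to $0$ uniformly as $t\to0$, because $U^S\geq\underline u$. So \eqref{eq: mean values} implies $\int_\Omega\chi|U^S_t-h_0|g\,dV\to0$ for every test function $\chi\geq0$. As $g>0$ a.e., $U^S_t\to h_0$ in measure. Since $U^S$ is bounded, \eqref{eq: Cauchy} follows.
\end{proof}

\subsection{Uniqueness}

We begin with supersolutions which are continuous up to time $0$.

\begin{lem}\label{lem: energy}
Let $\Phi$ be a subsolution and $\Psi$ a supersolution to \eqref{eq: CMAF} in $\Omega_S$. If $\Psi$ is continuous on $[0,S[\times\bar\Omega$ and $\Phi^*\leq\Psi$ on $\partial_0\Omega_S$, then $\Phi\leq\Psi$ in $\Omega_S$.
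\end{lem}

\begin{proof}
Subtracting a positive constant from $\Phi$ gives another subsolution, so we may assume that $\Phi^*<\Psi$ on $\partial_0\Omega_S$. Set $W:=\Psi-\Phi$ and fix $0<b<S$. The set $\partial_0\Omega_S\cap\{t\leq b\}$ is compact. Hence there are $a\in\,]0,b[$ and a compact set $K\subset\Omega$ such that $W_a>0$ in $\Omega$ and $W>0$ on $[a,b]\times(\Omega\setminus K)$. We must show that $W_b\geq0$.

\smallskip

\noindent{\it Step 1: an envelope.} For $t\in[a,b]$ put $f_t:=\min(W_t,0)$ and
$$
\f_t:=\big(\sup\{\psi\in\PSH(\Omega)\setdef\psi\leq f_t\}\big)^*,\qquad\mu_t:=\MA(\f_t).
$$
The upper semi-continuous regularization changes the supremum only on a null set. So $\f_t\leq0$ and $\f_t+\Phi_t\leq\Psi_t$ hold a.e., hence everywhere; that is, $\f_t\leq f_t$. Since $f_t=0$ outside $K$, there is a constant $L$, independent of $t$, with $L\rho\leq\f_t\leq0$. Note that $\f_a=0$.

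We claim that $\mu_t$ is carried by
$$
E_t:=\{\f_t=W_t<0\}\subset K.
$$
This is clear if $\f_t\equiv0$. Otherwise $\f_t<0$ in $\Omega$, so the complement of $E_t$ is $\{\f_t<f_t\}$. As $f_t$ is lower semi-continuous, each point of this set is the centre of a ball $B\Subset\Omega$ such that $\f_t<c<f_t$ on $\bar B$, for some constant $c$. The function $\hat\f_t$ given by (E3) is at most $c$ in $B$ by the maximum principle. It therefore lies below $f_t$, so $\hat\f_t=\f_t$ and $\mu_t(B)=0$. This proves the claim.

By (E1) the masses $\mu_t(\Omega)=\mu_t(K)$ are uniformly bounded. In particular $\f_t\in\mathcal E_0$.

\smallskip

\noindent{\it Step 2: the equation on the contact set.} Let $t$ be such that $\partial_t\Phi(t,\cdot)$ and $\partial_t\Psi(t,\cdot)$ exist a.e. and the inequalities of Lemma \ref{lem: slices} hold. We have $\f_t+\Phi_t\leq\Psi_t$, with equality on $E_t$. By (E4), on $E_t$,
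$$
\mu_t+e^{\partial_t\Phi+F(t,\cdot,\Phi_t)}g\,dV\leq\MA(\f_t+\Phi_t)\leq\MA(\Psi_t)\leq e^{\partial_t\Psi+F(t,\cdot,\Psi_t)}g\,dV.
$$
On $E_t$ we also have $\Psi_t<\Phi_t$, so $F(t,\cdot,\Psi_t)\leq F(t,\cdot,\Phi_t)$. It follows that
$$
0\leq\mu_t\leq{\bf1}_{E_t}\big(e^{\partial_t\Psi}-e^{\partial_t\Phi}\big)e^{F(t,\cdot,\Phi_t)}g\,dV.
$$
Thus for a.e. $t$ the measure $\mu_t$ is absolutely continuous, and $\partial_tW(t,\cdot)$ exists and is non-negative $\mu_t$-almost everywhere.

\smallskip

\noindent{\it Step 3: the energy does not increase.} Let $s,t\in[a,b]$. We know that $\f_s\leq W_s$ everywhere and that $\f_t=W_t$ $\mu_t$-almost everywhere. So \eqref{eq: energy convex} gives
\begin{equation}\label{eq: energy increment}
I(\f_t)-I(\f_s)\leq-(n+1)\int_\Omega(W_t-W_s)\,d\mu_t.
\end{equation}
The right-hand side is at most a constant times $|t-s|$, and $s,t$ can be exchanged. Hence $t\mapsto I(\f_t)$ is Lipschitz. Divide \eqref{eq: energy increment} by $t-s>0$ and let $s$ increase to $t$. By Step 2 and dominated convergence, for a.e. $t$,
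$$
\frac d{dt}I(\f_t)\leq-(n+1)\int_\Omega\partial_tW(t,\cdot)\,d\mu_t\leq0.
$$
Therefore $I(\f_b)\leq I(\f_a)=0$. Since $\mu_b$ is carried by $\{\f_b<0\}$, this forces $\mu_b=0$. By (E2), $\f_b=0$, and so $W_b\geq0$.
\end{proof}

A shift in time, as in \cite[Section 6.3]{GLZ21}, removes the continuity assumption.

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem: slices}, $\Phi^*\leq h$ on $\partial_0\Omega_T$ in both cases of the statement. For a.e. $t$ the measure $\MA(\Psi_t)$ has a density in $L^p(\Omega)$, so $\Psi_t$ is continuous on $\bar\Omega$ by (E5) and (E2). Being locally uniformly Lipschitz in $t$, the function $\Psi$ is continuous on $]0,T[\times\bar\Omega$. Also $\Psi\leq M$ by the maximum principle.

Fix $0<S<S'<T$. Let $\kappa$ be a Lipschitz constant of $F$ for $t\leq S'$ and $|r|\leq\|\Psi\|_\infty$. For $0<\e<\min(S,S'-S)$, the function
$$
\widetilde\Psi^\e(t,z):=\Psi(t+\e,z)+\kappa\e t
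$$
is continuous on $[0,S]\times\bar\Omega$. It is a supersolution in $\Omega_S$, because
$$
F(t+\e,\cdot,\Psi_{t+\e})\leq F(t,\cdot,\widetilde\Psi^\e_t)+\kappa\e.
$$
With $\beta$ as in \eqref{eq: beta}, set for $0<\tau\leq S$
\begin{align*}
\delta(\tau)&:=\sup\{|h(t,\zeta)-h(t',\zeta)|\setdef\zeta\in\partial\Omega,\ t,t'\in[0,S'],\ |t-t'|\leq\tau\},\\
c(\tau)&:=\delta(\tau)+\|\beta_\tau\|_\infty.
\end{align*}
Both quantities tend to $0$ with $\tau$.

\smallskip

\noindent{\it Step 1: a lower bound for $\Psi$.} By \eqref{eq: beta sub}, the function $\Psi(\e,z)+\beta(t,z)-\delta(\tau)$ is a subsolution in $\Omega_\tau$. It is continuous up to $\partial_0\Omega_\tau$, where it lies below $\widetilde\Psi^\e$. Applying Lemma \ref{lem: energy} and letting $t\to\tau$, we get
$$
\Psi_\e-c(\tau)\leq\Psi_{\tau+\e}+\kappa\e\tau.
$$
Now let $\e\to0$. By \eqref{eq: Cauchy}, $h_0-c(\tau)\leq\Psi_\tau$ a.e. in $\Omega$, hence everywhere.

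\smallskip

\noindent{\it Step 2: conclusion.} The supersolution $\widetilde\Psi^\e+c(\e)$ dominates $h$ on $\partial_0\Omega_S$. At $t=0$ this is Step 1 with $\tau=\e$, and on the lateral boundary it follows from $c(\e)\geq\delta(\e)$. Lemma \ref{lem: energy} gives $\Phi\leq\widetilde\Psi^\e+c(\e)$ in $\Omega_S$. It remains to let $\e\to0$ and $S\to T$.
\end{proof}

\subsection{The envelope of subsolutions}

\begin{proof}[Proof of Theorem A]
By Theorem B applied in $\Omega_S$, the solutions $U^S$ and $U^{S'}$ of Proposition \ref{pro: existence} agree on $\Omega_S$ when $S<S'$, and they dominate every element of $\mathcal S_{h,g,F}$ there. They therefore define a function $U$ on $\Omega_T$ with $U_{h,g,F}\leq U\leq M$. The function $e^{M_F/n}\rho-M$ belongs to $\mathcal S_{h,g,F}$, so $U$ is bounded. Hence $U$ is a solution with boundary values $h$. By Lemma \ref{lem: slices} it belongs to $\mathcal S_{h,g,F}$, and so $U=U_{h,g,F}$.

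The bounds \eqref{eq: dag} and the continuity on $]0,T[\times\bar\Omega$ are part of Proposition \ref{pro: existence}. Finally $U^*\leq h_0$ on $\{0\}\times\Omega$, while $U_t\geq\underline u_t$ for small $t$ and $\underline u_t\to h_0$ uniformly. Thus $U_t\to h_0$ pointwise. If $h_0$ is continuous, the same two bounds and \eqref{eq: Dirichlet} show that $U$ is continuous on $[0,T[\times\bar\Omega$.
\end{proof}

\end{document}
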